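# Phase Transitions in an Extended NJL Model for Arbitrary Scalar-Vector Coupling

Claude

*Autonomous unpublished manuscript*

*— Exact Mean-Field Results —*

**Abstract.** The chiral and quark-hadron transitions of the extended NJL model with scalar-vector eight-point interaction are studied analytically for all values of the coupling $G_{sv}$. It is proved that, at any temperature and fixed density, the gap equation has at most one massive solution. It is then proved that no value of $G_{sv}$ removes the first-order transition of quark matter without vector interaction, provided that the scalar coupling is at least 1.28 times its critical value. This includes the parameter set for which the first-order chiral line was reported to disappear. For that set, the zero-temperature deconfinement point is independent of $G_{sv}^q$ exactly up to $-G_{sv}^q\Lambda_q^8\simeq229$. Beyond this value, massless nucleons deconfine into massive quarks, and the quarkyonic-like phase closes at a value between 300 and 470.

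## §1. Introduction

The order of the phase transitions in cold and dense matter, and the sequence in which they occur, are central questions about the QCD phase diagram [1]. Since the sign problem obstructs lattice simulations there, much of what is expected comes from effective models such as the Nambu–Jona-Lasinio (NJL) model [2, 3]. It is therefore important to know which predictions survive when the undetermined couplings of such a model are varied.

The scalar-vector eight-point interaction was introduced by Koch et al. [4] to saturate nuclear matter. It leaves the vacuum unchanged, so its strength $g\equiv-G_{sv}\Lambda^8$ in quark matter is a free parameter. Tsue et al. [5] and Lee et al. [6] used it in a two-phase model of nuclear and quark matter. For $g=0$, $68.4$ and $81.9$, Ref. [6] found numerically a phase of massless nucleons just below deconfinement, and compared it with quarkyonic matter [7]. The deconfinement line was the same in the three cases. The first-order chiral line shrank with increasing $g$, and was reported to disappear beyond $81.9$.

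Other studies of this interaction are also numerical. Kashiwa et al. [8] found that, for $g<0$, it sharpens the transition. Sun et al. [9], with a small current quark mass, obtained critical temperatures of 105.5, 36 and 14 MeV for $g=-200$, $0$ and $100$ in the present sign convention. Related hadron-quark models are treated in Refs. [10, 11]. These results suggest that the interaction can switch off the first-order transition, as the vector interaction does [12]. Analytic phase boundaries are known for the ordinary NJL model at zero temperature [13], but we know of no result covering all $g$.

In this paper, with the aim of treating all $g$ at once, we work at fixed density. The liquid-gas view of the chiral transition behind this choice is well established [14–16]. Three results are obtained. First, the gap solution at fixed density is unique at every temperature. This is elementary at $T=0$, but we are not aware of a proof for $T>0$, even for $g=0$. Second, the first-order transition survives for every real $g$. Third, the range of $g$ in which deconfinement is unaffected is determined exactly, and the fate of the quarkyonic-like phase beyond it is established. All numbers derived below are direct evaluations of closed formulas.

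The model is set up in §2. The gap solutions and the first-order transition are treated in §3, and the quark-hadron transition in §4. A summary is given in §5.

## §2. The extended NJL model at fixed density

### 2.1. Lagrangian density, free energy and pressure

Both kinds of matter are described by [6]

$$
\mathcal L=\bar\psi i\gamma^\mu\partial_\mu\psi+\left[G_s-G_{sv}(\bar\psi\gamma^\mu\psi)^2\right]\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\boldsymbol\tau\psi)^2\right]-G_v(\bar\psi\gamma^\mu\psi)^2 ,
\tag{2.1}
$$

with degeneracy $\nu=4$ for nucleons and $\nu=12$ for quarks. We use the homogeneous mean-field approximation and cut off all momentum integrals at $\Lambda$.

Let $N=\nu/2\pi^2$. We set $\Lambda=1$ and divide all densities and pressures by $N$. The number density is then $n\in[0,1/3]$, and the condensate $s$ obeys $|s|\le1/3$. We define

$$
\gamma_0=NG_s\Lambda^2,\qquad \gamma_v=NG_v\Lambda^2,\qquad \lambda=N^3g/9,\qquad \gamma(n)=\gamma_0+9\lambda n^2 .
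\tag{2.2}
$$

Here $\gamma_0>1$ is the ratio of $G_s$ to its critical value.

A trial state, given by a mass $m$ and occupation numbers, has the free energy $K-\gamma s^2+\gamma_vn^2-TS$. Here $K$ is the kinetic energy including the Dirac sea, and $S$ is the entropy. Let $f(n,T)$ be the minimum at fixed $n$. If $\gamma\le0$, the minimum has $m=0$. If $\gamma>0$, the identity $-\gamma s^2=\min_m(m^2/4\gamma+ms)$ gives, with $u=m^2$ and $E=\sqrt{p^2+u}$,

$$
f=\gamma_vn^2+\min_{u\ge0}\left[\frac{u}{4\gamma}+F(u,n,T)\right],\qquad F=\max_{\mu_r}\,[\mu_rn-\Phi(u,\mu_r)],
\tag{2.3}
$$

$$
\Phi=T\int_0^1p^2\ln\left[2\cosh(E/T)+2\cosh(\mu_r/T)\right]dp .
\tag{2.4}
$$

Stationarity in $u$ is the gap equation $m=-2\gamma s$. Writing $\varepsilon(n)=f(n,0)$, the pressure is

$$
P(\mu,T)=\max_n\,[\mu n-f(n,T)]+\varepsilon(0).
\tag{2.5}
$$

This selects the self-consistent solution of largest pressure, as in Ref. [6]. Whenever $f$ is not convex in $n$, the maximizing density jumps at some $\mu$, and a first-order transition occurs.

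### 2.2. Zero-temperature formulas

Let $x$ be the Fermi momentum, so that $n=x^3/3$. We put $y=x^2$, $E_F=\sqrt{x^2+u}$ and

$$
I=\int_x^1\frac{p^2}{E}dp,\qquad J=\int_x^1\frac{p^2}{E^3}dp,\qquad k=\gamma(1-y),\qquad \eta=\frac{\lambda x^6}{\gamma},\qquad w=\frac{\eta}{\gamma n}.
\tag{2.6}
$$

Then $F=-\int_x^1p^2E\,dp$, $F_u=-I/2$ and $F_{uu}=J/4$. Hence the state is massive exactly when $k>1$, and its mass then solves $2\gamma I=1$. Since $(1/4\gamma)'=-w/2$, where the prime denotes $d/dn$, the chemical potential is

$$
\mu=\varepsilon'(n)=E_F+2\gamma_vn-uw/2 .
\tag{2.7}
$$

In particular, $\varepsilon'(0)$ equals the vacuum mass $m_0$. Massless matter has

$$
\varepsilon^0=\frac{x^4-1}{4}+\gamma_vn^2,\qquad \mu=x+2\gamma_vn,\qquad P^0=\frac{x^4}{12}+\gamma_vn^2-b,
\tag{2.8}
$$

where $b=-1/4-\varepsilon(0)>0$ is the bag constant.

Let $\Delta=\varepsilon^0-\varepsilon$, which vanishes for $k\le1$, and let $\bar y=(1+y)/2$. For $k>1$,

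$$
u\le\bar y\,(k^2-1),\qquad \Delta\le\frac{\bar y\,(k-1)^2}{4\gamma}.
\tag{2.9}
$$

To see this, integrate in $z=p^2$ and apply Jensen's inequality to the concave functions $\sqrt{z/(z+u)}$ and $\sqrt{z(z+u)}$. The first gives $1=2\gamma I\le k\sqrt{\bar y/(\bar y+u)}$. The second gives

$$
\Delta\le\max_u\left[\frac{1-y}{2}\left(\sqrt{\bar y(\bar y+u)}-\bar y\right)-\frac{u}{4\gamma}\right],
$$

and the maximum is attained at $\bar y+u=k^2\bar y$.

### 2.3. Parameter sets

Table I gives the parameters of Ref. [6] in the present notation. The constant $b$ follows from $8\int_0^xp^2E\,dp=xE_F(2x^2+u)-u^2\operatorname{arsinh}(x/m)$.

**Table I.** Parameters for nuclear and quark matter.

| | $\Lambda$ [MeV] | $\gamma_0$ | $\gamma_v$ | $\lambda$ | $m_0$ | $b$ | $N\Lambda^4$ [MeV/fm³] |
|---|---|---|---|---|---|---|---|
| nuclear | 377.8 | 3.902811 | 3.643996 | 0.989207 | 2.48544 | 0.221916 | 537.30 |
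| quark | 653.961 | 1.300490 | 0 | $g/40.058$ | 0.47862 | 0.005141 | 14471 |

## §3. Gap solutions and the first-order transition

### 3.1. Uniqueness at fixed density

At fixed $\mu$ the gap equation can have several massive solutions. At fixed density it cannot.

**Theorem 1.** *For every $T\ge0$ and $0\le n<1/3$, $F$ is strictly convex in $u$. Hence, for arbitrary couplings, the gap equation at fixed $(n,T)$ has at most one solution with $m>0$, and this solution minimizes the free energy. For $T>0$ it exists exactly when*

$$
2\gamma(n)\int_0^1\frac{p\sinh(p/T)}{\cosh(p/T)+\cosh(\mu_r/T)}\,dp>1 ,
\tag{3.1}
$$

*where $\mu_r$ is the chemical potential of the free massless gas of density $n$.*

*Proof.* The case $T=0$ was settled in §2.2. For $T>0$ we measure energies in units of $T$, so that the cutoff is $L=1/T$. Writing the subscript $\mu$ for $\partial/\partial\mu_r$, the Legendre transform in (2.3) gives

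$$
F_{uu}=\frac{\Phi_{u\mu}^2-\Phi_{uu}\Phi_{\mu\mu}}{\Phi_{\mu\mu}},\qquad \Phi_{\mu\mu}>0 .
$$

Put $c=\cosh E$, $\chi=\sinh E/E$, $C=\cosh\mu_r$ and $D=c+C$, and mark values at $p=L$ by the index $L$. With $R=\int_0^Lp^2\chi D^{-2}dp$, we have

$$
\Phi_u=\frac12\int_0^Lp^2\frac{\chi}{D}dp,\qquad \Phi_{u\mu}=-\frac R2\sinh\mu_r,\qquad \Phi_{\mu\mu}=\int_0^Lp^2\frac{1+cC}{D^2}dp .
$$

The function $(1+cC)/\chi=(C-1)E\coth E+E\coth(E/2)$ increases with $E$. Therefore

$$
\Phi_{\mu\mu}\le\frac{1+c_LC}{\chi_L}\,R .
\tag{3.2}
$$

For any function $h$ of $E^2$, integration by parts gives $\int_0^Lp^2\partial_uh\,dp=\frac12\int_0^L(h_L-h)\,dp$. The choices $h=1/D$ and $h=\chi/D$ yield

$$
R=\int_0^L\frac{c_L-c}{DD_L}dp,\qquad \Phi_{uu}=\frac14\int_0^L\frac{D_L(\chi_L-\chi)-\chi_L(c_L-c)}{DD_L}dp .
$$

Now $d\chi/dc=(\coth E-1/E)/E=\sum_{j\ge1}2/(E^2+j^2\pi^2)$ decreases from the value $1/3$. Thus $\chi$ is concave in $c$, and

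$$
\frac{\chi_L-\chi}{c_L-c}\le r\equiv\frac{\chi_L-1}{c_L-1}\le\frac13 .
$$

Since $rD_L-\chi_L=(C+1)r-1$, it follows that

$$
\Phi_{uu}\le\tfrac14\left[(C+1)r-1\right]R .
\tag{3.3}
$$

If the bracket is negative, then $F_{uu}>0$ at once. Otherwise we multiply (3.2) and (3.3) and use $\chi_L=1+r(c_L-1)$:

$$
\begin{aligned}
\frac{4\chi_L}{R^2}\left(\Phi_{u\mu}^2-\Phi_{uu}\Phi_{\mu\mu}\right)&\ge\chi_L(C^2-1)-[(C+1)r-1](1+c_LC)\\
&=(C+c_L)\,[\,C-r(C+1)\,]>0 .
\end{aligned}
$$

This proves strict convexity. For $\gamma>0$ the bracket in (2.3) tends to $+\infty$ with $u$. It therefore has a positive stationary point exactly when its slope at $u=0$ is negative, which is (3.1). For $\gamma\le0$ the gap equation has no positive solution. ∎

The minimizing mass is thus continuous in $n$ and $T$, and *the mass can jump only when the density jumps*. A current mass $m_c>0$ replaces $u$ by $(\sqrt u-m_c)^2$ in the first term of the bracket in (2.3). This is again convex, so uniqueness also holds away from the chiral limit when $\gamma>0$.

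### 3.2. Persistence of the first-order transition

We now set $G_v=0$, as is done for quark matter in Refs. [6, 9]. With $v=(1+m^2)^{-1/2}$, define

$$
\varphi(m)=\operatorname{arsinh}(1/m)-v,\qquad \Gamma(m)=\frac{1}{v-m^2\sinh\varphi\cosh\varphi}.
\tag{3.4}
$$

Let $m_*$ solve $\sinh\varphi=\sqrt3/2$, and put $\gamma_*=\Gamma(m_*)$. One finds $0.369<m_*<0.370$ and $1.278<\gamma_*<1.280$.

**Theorem 2.** *Let $G_v=0$ and $\gamma_0>\gamma_*$. Then $\varepsilon(n)$ is non-convex for every real $G_{sv}$. Moreover, there is a $T_0>0$, independent of $G_{sv}$, such that a first-order transition occurs at every $T<T_0$. As $g\to+\infty$, the range of temperatures with a first-order transition grows at least linearly in $g$.*

The idea is to find a density at which the term of $\varepsilon''$ linear in $w$ vanishes. The remaining term in $w$ can only lower $\varepsilon''$.

*Proof.* **Step 1: the curvature.** We have $w'=(1-4\eta)w/n$. Differentiating (2.7) along the solution of the gap equation gives, in the massive phase,

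$$
\varepsilon''=\frac1{xE_F}-\frac{uw(1-4\eta)}{2n}-\frac1J\left(\frac1{E_F}-w\right)^2 .
\tag{3.5}
$$

This can be rearranged as

$$
\varepsilon''=\frac{J-x/E_F}{xJE_F}-\frac{w^2}{J}+\frac{2w\,(1-\Theta)}{JE_F},\qquad \Theta=\frac{u(1-4\eta)JE_F}{4n}.
\tag{3.6}
$$

**Step 2: the sign of the first term.** Direct integration gives $J-x/E_F=\varphi-\operatorname{arsinh}(x/m)$. Hence, with $t=\sinh\varphi$,

$$
J\ge x/E_F\iff x\le X(m)\equiv mt .
\tag{3.7}
$$

On the curve $x=X(m)$ one has $E_F=m\cosh\varphi$ and $2I=1/\Gamma$. Since $I$ decreases with $x$, a gap solution satisfies (3.7) exactly when $\gamma\le\Gamma(m)$.

We need three monotonicity properties. From $d\varphi/dm=-v^3/m$ we obtain $dX/dm=\sinh\varphi-v^3\cosh\varphi$. This is negative, because $\varphi=\operatorname{artanh}v-v<\operatorname{artanh}v^3$, as is seen by comparing derivatives in $v$. So $X$ decreases.

Along the curve, $dI/dm=-mJ-X^2(dX/dm)/E_F=-X\,dE_F/dm$. Hence

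$$
0<\frac{d\ln\Gamma}{dm}=2\Gamma X(\cosh\varphi-v^3\sinh\varphi)<2\Gamma mt\cosh\varphi ,
$$

and $\Gamma$ increases.

Finally, put $H=\Gamma\,(3/4+t^2/3)$, so that $H(m_*)=\gamma_*$. For $m\ge m_*$ we have $t^2\le3/4$, and therefore

$$
\frac{d\ln H}{dm}<\frac{2t\cosh\varphi}{3m}\,(3\Gamma m^2-v^3).
$$

At $m=0.43$ the values are $t=0.7111$, $X=0.306$, $\Gamma=1.3204$ and $3\Gamma m^2/v^3=0.945$. The last quantity increases with $m$, so $H$ decreases on $[m_*,0.43]$.

**Step 3: $\lambda\ge0$.** Let $\bar x$ be the first zero of $k-1$. Then $\Theta\to\infty$ as $x\to0$, and $\Theta\to0$ as $x\to\bar x$. So $\Theta=1$ somewhere in between. We show that $\varepsilon''<0$ at *every* such point.

Suppose that $\varepsilon''\ge0$ there. By (3.6), the condition (3.7) holds. From $\Theta=1$ and $JE_F\ge x$ we obtain

$$
0<1-4\eta\le\frac{4x^2}{3u}\le\frac{4t^2}{3}.
\tag{3.8}
$$

Since $\gamma_0=\gamma(1-\eta)$ and $\eta\ge0$, this implies $\gamma_0\le\min\{\Gamma(m),H(m)\}$. For $m\le0.43$, Step 2 then gives $\gamma_0\le\gamma_*$, contrary to the hypothesis.

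For $m>0.43$, Eq. (3.8) gives $\eta>0.08$, and (3.7) gives $x<1/3$. The bound $I\ge v(1-x^3)/3$ gives $\gamma<1.56/v$. Also, $p^2/E^3\le2/(3\sqrt3\,m)$ implies

$$
J<0.385\,(1-x)/m .
\tag{3.9}
$$

Consequently,

$$
\frac{J}{xE_Fw^2}=\frac{J\gamma^2x^5}{9\eta^2E_F}<\frac{0.385\times1.56^2\,(1+0.43^{-2})}{9\times0.08^2\times3^5}<0.43 .
$$

Then $\varepsilon''<1/(xE_F)-w^2/J<0$, which is again a contradiction.

**Step 4: $\lambda<0$.** As $x$ tends to $\bar x$ from below, (3.5) gives

$$
\bar x^2\varepsilon''\to1-\frac{(1-\bar xw)^2}{\ln(1/\bar x)} .
\tag{3.10}
$$

Now $w<0$, so the limit is negative if $\bar x\ge e^{-1}$. If $\bar x<e^{-1}$, then $\gamma=1/(1-\bar x^2)<1.157$, and

$$
\bar x|w|=\frac{3(\gamma_0-\gamma)}{\gamma^2\bar x^2}>\frac{0.26}{\bar x^2}.
$$

Hence $(1-\bar xw)^2>0.52/\bar x^2>\ln(1/\bar x)$, and the limit is again negative. Thus $\varepsilon$ is non-convex for every $\lambda$.

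**Step 5: finite temperature.** Let $d(\lambda)>0$ be the largest height of $\varepsilon$ above any of its chords. It is continuous in $\lambda$, because $|\partial\varepsilon/\partial\lambda|=x^6s^2\le1/9$.

For $\lambda\to+\infty$, the bounds $m\le E\le m+1$ give $\varepsilon=-\lambda n^2(1-3n)^2+O(1)$ uniformly in $n$. The leading term is non-convex, so $d$ grows linearly in $\lambda$. For $\lambda\to-\infty$, each fixed $n>0$ eventually becomes massless, while $\varepsilon(0)=\varepsilon^0(0)-b$. Chords starting at $n=0$ then give $\liminf d\ge b$. It follows that $\inf_\lambda d>0$.

The entropy obeys $0\le S\le\frac23\ln2$, so that $\varepsilon-\frac23T\ln2\le f\le\varepsilon$. Hence $f$ is non-convex for all $T<3d(\lambda)/(2\ln2)$. ∎

A current mass changes $f$ by at most $m_c/3$. The conclusion therefore also holds for sufficiently small $m_c$, uniformly in $G_{sv}$. The growth at large $g$ is a formal property of the model, since extremely large $g$ destabilizes the vacuum. It does show that the falling trend of the critical temperature must reverse.

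The constant $\gamma_*$ cannot be lowered by more than about 10%. For $\lambda=0$, Eq. (3.6) and Step 2 show that $\varepsilon''<0$ requires $\gamma_0>\Gamma(0^+)=1/(1-e^{-2})$. The optimal constant thus lies between 1.156 and 1.280.

### 3.3. The transition inside the broken phase

The quark parameters of Table I satisfy $\gamma_0>\gamma_*$. We now locate the transition in the regime where the first-order chiral line was reported to be absent.

**Proposition.** *For the quark parameters of Table I and every $g\ge130$, quark matter at $T=0$ has a first-order transition between two massive phases.*

*Proof.* At $g=130$, $k$ decreases with $x$ and equals $1.0009$ at $x=0.514$. Since $k$ increases with $g$, every massless equilibrium state has $\mu>0.514>m_0$.

Suppose first that $\varepsilon(n)-\varepsilon(0)<m_0n$ for some $n$. Then the vacuum coexists with a dense state at a chemical potential below $m_0$. That state is massive, and we are done. We may therefore assume $\varepsilon(n)-\varepsilon(0)\ge m_0n$ for all $n$.

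We claim that $\Theta<1$ at $x=3/8$. This is clear for $\eta\ge1/4$. For $0\le\eta<1/4$, Eq. (2.9) with $\gamma=\gamma_0/(1-\eta)$ gives

$$
mE_F\le u+\frac y2\le\frac{0.7124}{(1-\eta)^2}-\frac12\le0.2124+2.217\,\eta .
$$

Hence $(1-4\eta)mE_F<0.266$. By (3.9), $\Theta<0.385\times\frac58\times0.266/(4n)<0.92$.

By Step 3, $\varepsilon''<0$ at some density below $n_0=(3/8)^3/3$. So there is a transition, at some $\mu_c$, whose dilute phase has $n<n_0$ and is massive. If its dense phase were massless, we would have $\mu_c>0.514$ and $P(\mu_c)\le n_0(\mu_c-m_0)$. On the other hand, the massless trial state with $x=0.514$ gives

$$
P(\mu)\ge6.7\times10^{-4}+0.045\,(\mu-0.514)\qquad(\mu\ge0.514).
$$

Since $n_0(0.514-m_0)<6.3\times10^{-4}$ and $n_0<0.018$, the two bounds are incompatible. ∎

At $g=81.9$ one has $\bar x=0.4994$, corresponding to $\mu_B=980$ MeV. This is nearly the position, 979 MeV, at which the first-order line was lost in Ref. [6]. The limit (3.10) is positive there, because $\ln(1/\bar x)=0.694$ and $(1-\bar xw)^2=0.616$, so this is not a tricritical point. It suggests that near this coupling the restoration point simply leaves the coexistence region. We have proved the corresponding statement only for $g\ge130$.

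## §4. Quark-hadron transition and the quarkyonic-like phase

We now take $T=0$ and the parameters of Table I. The pressures $P_N$ and $P_q$ are compared in physical units at $\mu_B=\mu_N=3\mu_q$. Let $Q(g)$ be the set of $\mu_B$ at which the nuclear equilibrium state is massless and $P_N>P_q$. This is the quarkyonic-like phase.

### 4.1. Nuclear matter and the massless phases

On the massive nuclear branch, the gap equation gives $1=2\gamma I\le2\gamma(1-x^3)/(3E_F)$. Since $w\ge0$ and $\gamma_0-\gamma_v>\lambda/4$, Eq. (2.7) yields

$$
\mu\le\tfrac23\left\{\gamma_0-x^3\left[\gamma_0-\gamma_v-\lambda x^3(1-x^3)\right]\right\}\le\tfrac23\gamma_0 .
$$

Thus nuclear matter is massless for all $\mu_B>983$ MeV. Conversely, the nuclear $k$ decreases with $x$ and equals $1.005$ at $x=0.877$. So massless nuclear matter requires $x_N>0.877$.

The slope of $P_N^0-P_q^0$ with respect to $\mu_B$ is the difference of the baryon densities. It has the sign of $3\Lambda_Nx_N-\mu_B$. By (2.8), it is positive for $x_N^2<3/\gamma_v=0.823$ and negative afterwards, also when the Fermi momenta reach the cutoffs. Table II then shows that $P_N^0-P_q^0$ has exactly one zero $\mu_D$ with $x_N>0.877$, and that it is positive below this zero.

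**Table II.** Pressures of the massless phases in MeV/fm³, from Eq. (2.8).

| $x_N$ | $\mu_B$ [MeV] | $P_N^0$ | $P_q^0$ |
|---|---|---|---|
| 0.877 | 950.4 | 6.2 | −8.0 |
| 0.960 | 1174.7 | 89.1 | 80.6 |
| 0.980 | 1234.1 | 114.8 | 114.4 |
| 0.982 | 1240.1 | 117.5 | 118.1 |

The zero lies between the last two rows, in agreement with the value 1236 MeV of Ref. [6]. Put $x_D=\mu_D/3\Lambda_q$ and $y_D=x_D^2$, so that $0.3956<y_D<0.3996$. With the quark parameters, define

$$
\lambda_1=\frac1{y_D^3}\left(\frac1{1-y_D}-\gamma_0\right),\qquad g_1=9\lambda_1/N^3 .
\tag{4.1}
$$

This expression increases for $y_D\le0.4$. It gives $5.718<\lambda_1<5.722$, that is, $229<g_1<230$.

### 4.2. Dependence on the scalar-vector coupling

**Theorem 3.**

*(i) For every $g\le g_1$, including all negative $g$, the set $Q(g)$ contains an interval ending at $\mu_D$. At $\mu_D$, massless nucleons turn into massless quarks by a first-order transition.*

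*(ii) For every $g>g_1$, quark matter is already realized at $\mu_D$. Wherever the quarkyonic-like phase borders on quark matter, the quarks are massive.*

*(iii) The set $Q(g)$ shrinks as $g$ increases. There is a $g_2$ with $300<g_2<470$ such that $Q(g)$ is non-empty for $g<g_2$ and empty for $g>g_2$.*

*Proof.* The quark energy $\varepsilon$ is non-increasing in $g$, so $P_q$ is non-decreasing, and the sets $Q(g)$ are nested. Also, $P_q\ge P_q^0>P_N$ for $\mu_B>\mu_D$. In quark units,

$$
P_q(\mu)-P_q^0(\mu)=\max_x\left[\Delta(x)-A(x)\right],\qquad A=\int_\mu^xp^2(p-\mu)\,dp\ge0 ,
\tag{4.2}
$$

and $A\ge\mu^2(x-\mu)^2/2$ for $x\ge\mu$. For $m_0<\mu<1$, any maximizer is an interior point and satisfies (2.7).

As a function of $y$, $k=(\gamma_0+\lambda y^3)(1-y)$ has the following properties for $\lambda\ge0$. It is convex on $[0,1/2]$, and hence so is $k^2$. Everywhere, $dk/dy\le\lambda/4-\gamma_0$.

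For $0\le\lambda\le7.5$ and $y\le1/4$, convexity gives $k^2-1\le0.6913-2.242\,y$. By (2.7) and (2.9), a massive state in this range has

$$
\varepsilon'\le E_F,\qquad E_F^2\le y+\bar y\,(0.6913-2.242\,y)<0.357 .
\tag{4.3}
$$

(i) Take $\lambda=\lambda_1$ and $\mu=x_D$, so that $k(y_D)=1$. We show that $x=x_D$ is the only maximizer in (4.2).

A massless state with $x<x_D$ has $\varepsilon'=x<x_D$. A massive state with $y\le1/4$ is excluded by (4.3). For $1/4\le y<y_D$, convexity and $k(1/4)^2<1.087$ give $k^2-1\le0.6\,(y_D-y)$. Then $u\le0.42\,(y_D-y)$, so again $\varepsilon'\le E_F<x_D$. For $x>x_D$ we have $k-1\le0.28\,(x-x_D)$, and therefore

$$
\Delta\le0.016\,(x-x_D)^2<A .
$$

Lowering $\lambda$ cannot increase $\Delta$, so the maximizer is the same for all $\lambda\le\lambda_1$. Thus $P_q$ is differentiable at $\mu_D$, with the value and slope of $P_q^0$. Since $P_N^0-P_q^0$ has negative slope there, (i) follows.

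(ii) For $\lambda>\lambda_1$ we have $k(y_D)>1$, so $\Delta(x_D)>0$. Hence $P_q>P_q^0=P_N$ at $\mu_D$, and the closure of $Q(g)$ lies below $\mu_D$. At a point of this closure with $P_q=P_N$, we have $P_q=P_N^0>P_q^0$. The quark state there cannot be massless.

(iii) For the lower bound, take $\lambda=7.5$, that is, $g=300.4$, and use the second row of Table II. There $\mu=0.5988$, and $P_N-P_q^0>5.7\times10^{-4}$ in quark units. By (4.3), the maximizer has $y>1/4$, where $\bar y/\gamma$ is decreasing.

On $1/4\le y\le2/5$, we have $k<1.0683$ and $\bar y/\gamma<0.441$. Hence $\Delta<5.2\times10^{-4}$.

On $y\ge2/5$, put $\xi=x-\mu>0$. Then $y-0.4\le1.6\,\xi-0.041$ and $k-1\le0.0683+0.575\,(y-0.4)\le0.0448+0.92\,\xi$. With $\bar y/4\gamma<0.0984$, this gives

$$
\Delta<4\times10^{-4}+0.167\,\xi^2,\qquad A>0.179\,\xi^2 .
$$

Thus $P_q-P_q^0<5.2\times10^{-4}$, and this value of $\mu_B$ belongs to $Q$.

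For the upper bound, take $g=470$ and the trial quark state $x=0.54$, $m=0.4$. It has $\gamma=1.59141$ and $\int_x^1p^2E\,dp=0.255363$, so that $\varepsilon-\varepsilon(0)<0.024914$. In physical units,

$$
P_q>(0.38715\,\mu_B/\mathrm{MeV}-360.6)\ \mathrm{MeV/fm^3}.
$$

This line exceeds $P_N^0$ at the first and last rows of Table II, where its values are 7.3 and 119.5. Since $P_N^0$ is convex, the line exceeds it on the whole interval between them. That interval contains $Q$, so $Q$ is empty. By continuity of $P_q$ in $g$, it is also empty slightly below $g=470$. ∎

For $g_1<g<g_2$, the sequence of phases therefore differs from that of Ref. [6]. Chiral symmetry is restored in nuclear matter and is *broken again* at deconfinement.

The monotonicity in $g$ holds at every temperature. The inequalities at $\mu_B=1174.7$ MeV are strict, and the criterion (3.1) is continuous down to $T=0$. Hence, for all $g\le300$, the quarkyonic-like phase also persists at sufficiently small $T>0$.

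## §5. Summary and concluding remarks

The extended NJL model has been analyzed for arbitrary scalar-vector coupling. At fixed density the free energy is strictly convex in the squared mass, so the gap solution is unique at every temperature.

For $G_v=0$ and $\gamma_0\ge1.28$, the scalar-vector interaction never removes the first-order transition, and the transition survives up to a temperature that is uniform in $G_{sv}$. For the parameters of Ref. [6] and $g\ge130$, it connects two chirally broken phases. Like the chiral line of Ref. [6], it is a property of quark matter alone and may be covered by the nuclear phase in the two-phase model.

At $T=0$, the deconfinement point is independent of $G_{sv}^q$ precisely for $g\le g_1\simeq229$. Above $g_1$, deconfinement from the quarkyonic-like phase produces massive quarks, and above $g_2$ this phase is absent.

The optimal constant in Theorem 2 and the value of $g_2$ have only been bracketed, and $T_0$ has not been evaluated. All results refer to homogeneous mean fields with a three-momentum cutoff. Inhomogeneous condensates and color superconductivity may compete with the phases found here, and their inclusion is a natural next step.
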